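\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mF}{\mathbb F}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ssg}{\mathrm{ss}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Joint generation of the homology of modular curves by modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the tuples of modular symbols $(\{0,\alpha_iu/p^n\})_{1\le i\le r}$ on $X_0(N)$, where $p\nmid N$ and the $\alpha_i$ are $p$-adic units with irrational ratios. We prove that they generate a subgroup of $H_1(X_0(N),\mZ)^r$ whose index stays bounded as $n\to\infty$. For Teichm\"uller representatives $\alpha_i$, this gives the joint generation predicted by Sun at all but finitely many primes $\ell$, for every $p$. We also obtain joint generation at every $\ell\nmid\varphi(N)$ for almost every tuple $(\alpha_i)$, and a finite criterion that settles the case $N=11$, $p=5$.
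\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Let $N\ge1$ be an integer, $p\nmid N$ a prime, and $H=H_1(X_0(N),\mZ)$. The central value of a weight two newform of level $N$, twisted by a character of conductor $p^n$, is a weighted sum of its periods along the modular symbols $\{0,u/p^n\}\in H$. For a character of the cyclotomic $\mZ_p$-extension, these symbols only enter through the sums $\sum_\eta\{0,\eta u/p^n\}$, where $\eta$ runs over the roots of unity in $\mZ_p$. To study the $L$-values modulo a prime, one therefore needs to know that the terms of such a sum vary independently. For Dirichlet $L$-functions, the corresponding independence is the main step in the theorem of Ferrero and Washington \cite{FW}.

Sun proposed a homological form of this independence; we follow the account in \cite[\S1.4]{HY}. For $\alpha=(\alpha_1,\dots,\alpha_r)\in(\mZ_p^\times)^r$ and $u\in\mZ_p^\times$, put
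$$x_n(u)=\big(\{0,\alpha_1u/p^n\},\dots,\{0,\alpha_ru/p^n\}\big)\in H^r,$$
where the numerators are read modulo $p^n$. Let $\Lambda_n\subset H^r$ be the subgroup generated by the differences $x_n(u)-x_n(u')$. We say that \emph{joint generation holds at $\ell$} if
$$\Lambda_n\otimes\mZ_\ell=H^r\otimes\mZ_\ell\qquad\text{for all sufficiently large }n.$$
In that case the tuples $x_n(u)$ themselves generate $H^r\otimes\mZ_\ell$. We call $\alpha$ \emph{irrational} if $\alpha_i/\alpha_j\notin\mQ$ whenever $i\ne j$. The main example is a \emph{Teichm\"uller tuple}, that is, a set of representatives of $(\mZ_p^\times)_{\rm tors}/\{\pm1\}$. Sun's conjecture concerns this example. The Shimura covering gives obstructions at some primes dividing $\varphi(N)$, and none are expected elsewhere.

Analytic methods show that the tuples span a subgroup of full rank, see Kim and Sun \cite{KS}. This gives finiteness of the index for each large $n$ separately. He and Yan \cite[Theorem 1.22]{HY} recently proved generation at all $\ell\nmid\varphi(N)$ when $r=1$, which covers the Teichm\"uller tuples for $p=2,3$. For $p\ge5$ they obtain it \cite[Theorem 1.20]{HY} only under their conjecture on the joint surjectivity of cusps \cite[Conjecture 1.2]{HY}. Our main result is unconditional and holds for all $p$ and $r$:

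\begin{theorem}\label{main}
Suppose that $\alpha$ is irrational. Then the sequence $(\Lambda_n)_n$ is eventually periodic, and there is an integer $D\ge1$ such that $DH^r\subset\Lambda_n$ for all sufficiently large $n$. In particular, joint generation holds at all but finitely many primes $\ell$.
\end{theorem}

The strategy is to apply the analytic method at only two consecutive denominators, and to carry the result to all higher denominators by an integral argument. For $m\ge2$, let $\Delta_m\subset\Lambda_m$ be generated by the differences $x_m(u)-x_m(u')$ with $u\equiv u'\bmod p^{m-1}$.

\begin{theorem}\label{crit}
Let $\alpha$ be arbitrary, and suppose that $DH^r\subset\Delta_m\cap\Delta_{m+1}$ for one $m\ge2$. Then $DH^r\subset\Lambda_n$ for all sufficiently large $n$. After inverting $p$, this inclusion holds for all $n\ge m+1$.
\end{theorem}

Thus one finite computation can establish joint generation at all $\ell\nmid D$ simultaneously. For $N=11$, $p=5$ and the Teichm\"uller tuple we find $D=5$, so that joint generation holds there at every $\ell\ne5$.

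Theorem \ref{crit} has two ingredients. Away from $p$, we use the Hecke relation at $p$ and the coprimality of consecutive terms of its recurrence. At $p$ this argument fails, because the coefficients of the recurrence tend to zero on the non-ordinary part of $H$. There we use versions of the ordinary $p$-adic $L$-function of \cite{MTT} and of the signed $p$-adic $L$-functions of Pollack \cite{Po} and Sprung \cite{Sp}, with values in $H^r\otimes\mZ_p$. We separate their contributions by their orders of vanishing modulo $p$.

Combining the same arguments with the case $r=1$ of \cite{HY}, we can also treat each fixed $\ell$, at the cost of excluding a thin set of tuples.

\begin{theorem}\label{generic}
Let $\ell\nmid\varphi(N)$ be a prime, possibly equal to $p$. The set $E_\ell\subset(\mZ_p^\times)^r$ of tuples for which joint generation fails at $\ell$ is closed and has Haar measure zero. If $r=2$, then the ratio $\alpha_2/\alpha_1$ takes only finitely many values on $E_\ell$.

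Moreover, for almost every $\alpha$ and all sufficiently large $n$, every prime factor of $[H^r:\Lambda_n]$ divides $\varphi(N)$.
\end{theorem}

These results fall short of Sun's full conjecture, since for a Teichm\"uller tuple we do not in general exclude the finitely many primes dividing $D$. In particular we do not show that $p\nmid D$, which is the case relevant to Greenberg's conjecture on $\mu$-invariants. That conjecture is known for a fixed elliptic curve and all large $p$, by Geng and Zhai \cite{GZ}. We also do not prove the cusp surjectivity conjecture of \cite{HY}.

\medskip
\noindent\textbf{Organization of the paper.} Section 2 shows that $\Delta_n$ has finite index for large $n$. Sections 3--5 pass from one denominator to the higher ones: Section 3 works away from $p$, and Sections 4 and 5 work at $p$. Section 6 deduces Theorems \ref{main} and \ref{crit}, and Section 7 deduces Theorem \ref{generic}. Section 8 contains the computation for $X_0(11)$.

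\section{Notations and conventions}

\noindent We write $\{a,b\}$ for the class on $X_0(N)$ of the path from a cusp $a$ to a cusp $b$. A rational number with $p$-power denominator is $\Gamma_0(N)$-equivalent to $0$, so $\{0,a/p^n\}\in H$. This class depends only on $a$ modulo $p^n$. Hence $x_n(u)$ depends only on $u$ modulo $p^n$, and $x_0(u)=0$.

The Hecke operator $T=T_p$ acts on $H$, and diagonally on $H^r$. It is given by
\begin{equation}\label{hecke}
T\{0,z\}=\{0,pz\}+\sum_{b=0}^{p-1}\Big\{\frac bp,\frac{z+b}p\Big\}.
\end{equation}
The groups $\Lambda_n$ and $\Delta_n$ are not assumed to be stable under $T$.

We write $\varphi$ for Euler's function and $\mathbf e(z)=e^{2\pi iz}$. The space $S=S_2(\Gamma_0(N))$ consists of the cusp forms $f=\sum_{k\ge1}a_k(f)\mathbf e(kz)$, and $W$ is the Fricke involution on it. We assume $H\neq0$, since otherwise there is nothing to prove.

\section{The rank of the lattices $\Delta_n$}

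\noindent In this section, we prove the analytic input. The method is the first moment argument that goes back to Rohrlich \cite{Ro} and is used in \cite{KS}. We give the details because we need the smaller group $\Delta_n$ and an arbitrary irrational tuple.

\begin{prop}\label{rank}
If $\alpha$ is irrational, then $\Delta_n$ has finite index in $H^r$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Put $q=p^n$ and $Q=q/p$, with $n\ge2$. For $f\in S$, let
$$E_f(z)=2\pi i\int_{i\infty}^zf(w)\,dw,$$
so that $E_f(z)=\sum_{k\geq1}k^{-1}a_k(f)\mathbf e(kz)$ on the upper half plane.

For $a$ prime to $p$, choose integers $a^*,b$ with $-Naa^*-qb=1$. The matrix $\left(\begin{smallmatrix}Na^*&b\\Nq&-Na\end{smallmatrix}\right)$ has determinant $N$ and acts on $S$ as $W$. It sends $a/q+iy$ to $a^*/q+iy'$, where $y'=1/(Nq^2y)$. Therefore
\begin{equation}\label{afe}
E_f(a/q)=E_f(a/q+iy)-E_{f|W}(a^*/q+iy'),\qquad a^*\equiv-(Na)^{-1}\bmod q.
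\end{equation}
We take $y=q^{-3/2}$, so that $y'=N^{-1}q^{-1/2}$.

Suppose that $\Delta_n$ has infinite index. Then some non-zero real linear form on $H^r\otimes\mR$ vanishes on it. Such a form is given by the real parts of the periods of forms $f_1,\dots,f_r\in S$, not all zero. Hence the function
$$G(u)=\sum_{i=1}^r\Re E_{f_i}(\alpha_iu/q),\qquad u\in(\mZ/q)^\times,$$
depends only on $u$ modulo $Q$. It follows that
\begin{equation}\label{zero}
\frac1q\sum_{u\in(\mZ/q)^\times}G(u)\,\mathbf e(-hu/q)=0\qquad\text{whenever }p\nmid h.
\end{equation}

Since $p\nmid N$, a form in $S$ with $a_k=0$ for all $k$ prime to $p$ is zero \cite{AL}. So there is a constant $K$ for which $\|f\|=\max_{k\le K,\ p\nmid k}|a_k(f)|$ is a norm on $S$. We normalize $\max_i\|f_i\|=1$, and choose $j$ and $k_0\le K$ with $p\nmid k_0$ and $|a_{k_0}(f_j)|=1$. Fix $\varepsilon=1/20$. The Ramanujan bound gives
$$|a_k(f_i)|+|a_k(f_i|W)|\ll k^{1/2+\varepsilon},$$
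where here and below the constants are independent of $n$ and of the $f_i$. We insert \eqref{afe} into \eqref{zero}, with $h\equiv\alpha_jk_0\bmod q$.

The second term of \eqref{afe} produces Kloosterman sums modulo $q$ in which one argument is a unit. These are at most $(n+1)q^{1/2}$ in absolute value \cite[Corollary 11.12]{IK}. The total contribution of this term is thus
$$\ll(n+1)q^{-1/2}\sum_{k\ge1}k^{-1/2+\varepsilon}e^{-2\pi ky'}\ll(n+1)q^{-1/4+\varepsilon}.$$

The first term of \eqref{afe} and its complex conjugate produce the sums
$$\frac1q\sum_{u\in(\mZ/q)^\times}\mathbf e\big((\pm\alpha_ik-\alpha_jk_0)u/q\big).$$
Each has absolute value at most $1$, and vanishes unless $\pm\alpha_ik\equiv\alpha_jk_0\bmod Q$. The triple $(i,k,\pm)=(j,k_0,+)$ contributes
\begin{equation}\label{mainterm}
\frac12\Big(1-\frac1p\Big)\frac{a_{k_0}(f_j)}{k_0}e^{-2\pi k_0y}.
\end{equation}
For every other triple, $\pm\alpha_ik-\alpha_jk_0$ is a non-zero element of $\mZ_p$, because $\alpha$ is irrational. So the least $k$ occurring in any other contributing triple, say $k_1$, tends to infinity with $n$. For fixed $i$ and a fixed sign, $k$ lies in a single class modulo $Q$. The other triples therefore contribute
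$$\ll k_1^{-1/2+\varepsilon}+\sum_{t\ge1}(tQ)^{-1/2+\varepsilon}e^{-2\pi tQy}\ll k_1^{-1/2+\varepsilon}+q^{-1/4+2\varepsilon}.$$

The absolute value of \eqref{mainterm} is bounded below, while the other contributions tend to zero. This contradicts \eqref{zero} for large $n$.
\end{proof}

\section{Passing to higher denominators, away from $p$}

\noindent In this section and the next two, $\alpha$ is arbitrary. Define $P_j\in\mZ[T]$ by
$$P_{-1}=0,\qquad P_0=1,\qquad P_{j}=TP_{j-1}-pP_{j-2}\quad(j\ge1).$$

\begin{lemma}\label{trace}
For $n\ge m\ge1$, the expression
$$\sum_{\substack{v\bmod p^n\\ v\equiv u\bmod p^m}}x_n(v)\;-\;\big(P_{n-m}\,x_m(u)-P_{n-m-1}\,x_{m-1}(u)\big)$$
is independent of $u\in\mZ_p^\times$.
\end{lemma}

\begin{proof}
We compute modulo terms independent of $u$, and argue by induction on $j=n-m$. The case $j=0$ is trivial. Multiplication by $\alpha_i$ maps the lifts of $u$ bijectively to the lifts of $\alpha_iu$. So \eqref{hecke} shows that the sum of $x_{m+1}(w)$, over the $p$ lifts $w$ of $u\bmod p^m$ to $\mZ/p^{m+1}$, is $Tx_m(u)-x_{m-1}(u)$. For $j\ge1$, the inductive hypothesis now turns the sum over $v$ into
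$$\sum_w\big(P_{j-1}x_{m+1}(w)-P_{j-2}x_m(u)\big)=(TP_{j-1}-pP_{j-2})x_m(u)-P_{j-1}x_{m-1}(u),$$
as required.
\end{proof}

\begin{prop}\label{away}\leavevmode
\begin{enumerate}
\item If $DH^r\subset\Delta_m\cap\Delta_{m+1}$, then $DH^r\subset\Lambda_n[1/p]$ for all $n\ge m+1$.
\item Let $d$ be prime to $p$. There is an integer $e\geq1$, depending only on $N,p,d$, such that $\Lambda_m\subset\Lambda_n+dH^r$ whenever $n\ge m\ge1$ and $n\equiv m\bmod e$.
\end{enumerate}
\end{prop}

\begin{proof}
Subtracting the identities of Lemma \ref{trace} for $u$ and $u'$ gives
\begin{equation}\label{member}
P_{n-m}\big(x_m(u)-x_m(u')\big)-P_{n-m-1}\big(x_{m-1}(u)-x_{m-1}(u')\big)\in\Lambda_n.
\end{equation}
We also have
$$\begin{pmatrix}P_j\\P_{j-1}\end{pmatrix}=B^j\begin{pmatrix}1\\0\end{pmatrix},\qquad B=\begin{pmatrix}T&-p\\1&0\end{pmatrix},\qquad\det B=p.$$

(1) If $u\equiv u'\bmod p^{m-1}$, the second term of \eqref{member} vanishes. Applying this to $m$ and to $m+1$, with $j=n-m$, we get
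$$\Lambda_n\supset P_j\Delta_m+P_{j-1}\Delta_{m+1}\supset D\,(P_jH^r+P_{j-1}H^r).$$
As $B$ is invertible over $\mZ[1/p][T]$, the elements $P_j$ and $P_{j-1}$ generate the unit ideal of that ring. The claim follows.

(2) Let $e$ be the order of $B$ as an automorphism of the finite group $(H/dH)^2$. If $e\mid n-m$, then $P_{n-m}$ acts as $1$ and $P_{n-m-1}$ acts as $0$ on $H/dH$. Now apply \eqref{member}.
\end{proof}

\section{Mazur--Tate elements with values in homology}

\noindent In this section, we express the symbols of all denominators in terms of three fixed power series. We set
$$M=H^r\otimes\mZ_p,\qquad R=\mZ_p[[Y]],\qquad X=1+Y,\qquad\omega_n=X^{p^n}-1,\qquad\Phi_n=\omega_n/\omega_{n-1}.$$
Modulo $p$, we have $\omega_n\equiv Y^{p^n}$ and $\Phi_n\equiv Y^{\varphi(p^n)}$.

Fix $\gamma\in\mZ_p^\times$. Define $\Theta_0=0$ and, for $n\ge1$,
$$\Theta_n=\sum_{u\in(\mZ/p^n)^\times}\big(x_n(u)-x_n(\gamma u)\big)X^u\ \in\ M\otimes R/\omega_n.$$
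The product $\Phi_n\Theta_{n-1}$ is well defined modulo $\omega_n$. Its coefficient at a unit $u\bmod p^n$ is $x_{n-1}(u)-x_{n-1}(\gamma u)$, and its other coefficients vanish. So Lemma \ref{trace} gives
\begin{equation}\label{rec}
\Theta_{n+1}\equiv T\Theta_n-\Phi_n\Theta_{n-1}\pmod{\omega_n}\qquad(n\ge1).
\end{equation}

Write $M=M^\ord\oplus M^\ssg$, where $T$ is invertible on $M^\ord$ and topologically nilpotent on $M^\ssg$. Decompose $\Theta_n=\Theta_n^\ord+\Theta_n^\ssg$ accordingly. By Hensel's lemma there is an automorphism $A$ of $M^\ord$, which is a polynomial in $T$, such that $A^2-TA+p=0$.

The first lemma is the usual construction of the ordinary measure \cite{MTT}.

\begin{lemma}\label{ordinary}
There is $L\in M^\ord\otimes R$ such that, for all $n\ge1$,
$$\Theta_n^\ord\equiv\sum_{j=0}^{n-1}\frac{\omega_n}{\omega_{n-j}}\,A^{n-2j}L\pmod{\omega_n}.$$
\end{lemma}

\begin{proof}
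We have $\Phi_{n+1}\equiv p\bmod\omega_n$ and $T-pA^{-1}=A$. By \eqref{rec}, the elements
$$A^{-n}\big(\Theta_n^\ord-A^{-1}\Phi_n\Theta_{n-1}^\ord\big)\in M^\ord\otimes R/\omega_n$$
are therefore compatible as $n$ varies. Let $L$ be their limit. Then $\Theta_n^\ord\equiv A^nL+A^{-1}\Phi_n\Theta^\ord_{n-1}$ modulo $\omega_n$, and the formula follows by induction from $\Theta_0=0$.
\end{proof}

The second lemma is a form of Sprung's decomposition \cite{Sp}, with the Hecke eigenvalue replaced by the operator $T$. For $m\ge1$, put
$$\delta(m)=\varphi(p^{m-1})+\varphi(p^{m-3})+\cdots,$$
where only positive exponents are included. Then $\delta(m)\to\infty$ and $\delta(m+1)+\delta(m)=p^m-1$. Consequently, for $m\geq2$,
\begin{equation}\label{gaps}
\delta(m+1)-\delta(m)=(p-2)p^{m-1}+1+2\delta(m-1),\qquad\varphi(p^m)-\delta(m)\ge1+\delta(m-1),
\end{equation}
and both differences tend to infinity.

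\begin{lemma}\label{supersingular}
There are $L_0,L_1\in M^\ssg\otimes R$ and polynomials $C_{n,k}\in\mZ[Y]$, for $0\le k<n$, such that
$$\Theta_n^\ssg\equiv\sum_{k=0}^{n-1}C_{n,k}\,T^kL_{n-k}\pmod{\omega_n}\qquad(n\ge1).$$
Here the index of $L_{n-k}$ is read modulo $2$. The reduction of $C_{n,k}$ modulo $p$ vanishes to order exactly $\delta(n-k)$ at $Y=0$.
\end{lemma}

\begin{proof}
A pair $(F_0,F_1)\in(M^\ssg\otimes R)^2$ determines a sequence by the rule
\begin{equation}\label{exact}
F_{j+1}=TF_j-\Phi_jF_{j-1}\qquad(j\ge1).
\end{equation}
Let $\mathcal C_n$ be the set of pairs such that $F_j$ lifts $\Theta_j^\ssg$ for all $j\le n$. These sets are compact and decrease with $n$.

They are also non-empty. Indeed, suppose that $F_{j+1}$ and $F_j$ lift $\Theta^\ssg_{j+1}$ and $\Theta^\ssg_j$. By \eqref{rec} and the equality $\omega_j=\Phi_j\omega_{j-1}$, the element $TF_j-F_{j+1}$ is divisible by $\Phi_j$, and the quotient lifts $\Theta^\ssg_{j-1}$. Starting with arbitrary lifts $F_n,F_{n-1}$ and descending, we obtain an element of $\mathcal C_n$. We may thus choose $(L_0,L_1)\in\bigcap_n\mathcal C_n$.

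Iterating \eqref{exact} writes $F_n$ as a sum over descending paths that start at $n$ and stop on reaching $1$ or $0$. A single step from $h$ to $h-1$ has weight $T$. A double step from $h$ to $h-2$ has weight $-\Phi_{h-1}$. A path with $k$ single steps has $\lfloor(n-k)/2\rfloor$ double steps, and its endpoint is congruent to $n-k$ modulo $2$. Let $C_{n,k}$ be the sum, over these paths, of the product of the weights of their double steps. This gives the formula.

The $i$th double step of such a path starts at height at least $n-k-2(i-1)$. Equality holds for all $i$ only for the path that takes all its single steps first. Modulo $p$, that path contributes $\pm Y^{\delta(n-k)}$, and every other path contributes a strictly higher power of $Y$.
\end{proof}

\section{Passing to higher denominators, at $p$}

\noindent We keep the notation of the previous section. Let $V$ be the automorphism of $M$ that equals $A$ on $M^\ord$ and the identity on $M^\ssg$. We write $\Lambda_{n,p}=\Lambda_n\otimes\mZ_p\subset M$.

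\begin{prop}\label{atp}
Let $m\ge1$ and $\nu\ge1$. For all sufficiently large $n\equiv m\bmod2$, we have
$$V^{n-m}\Lambda_{m,p}\subset\Lambda_{n,p}+p^\nu M.$$
\end{prop}

\begin{proof}
As $\gamma$ runs over a finite set of topological generators of $\mZ_p^\times$, the coefficients of $\Theta_n$ generate $\Lambda_{n,p}$. Suppose that the inclusion fails for infinitely many $n\equiv m\bmod2$. For each such $n$, we find a generator $\gamma$ and a homomorphism $\lambda:M\to\mZ/p^\nu$ such that
\begin{equation}\label{hyp}
\lambda(\Theta_n)=0,\qquad\lambda(V^{n-m}\Theta_m)\ne0.
\end{equation}
Here $\lambda$ is applied to each coefficient. There are only finitely many possibilities for $\gamma$, for $\lambda$, and for the action of $V^n$ on $M/p^\nu M$. So we may restrict $n$ to an infinite set on which all three are constant.

On this set, the power series
$$g_j=\lambda(A^{n-2j}L)\quad(j\ge0),\qquad c_k=\lambda(T^kL_{n-k})\quad(k\ge0)$$
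in $(\mZ/p^\nu)[[Y]]$ are independent of $n$. The sequence $(g_j)$ is periodic. There is also $\kappa\geq1$ such that $c_k=0$ for $k\geq\kappa$. In particular, only finitely many distinct series occur. For $n\geq\kappa$, Lemmas \ref{ordinary} and \ref{supersingular} turn the first condition of \eqref{hyp} into
\begin{equation}\label{relation}
\sum_{j=0}^{n-1}\frac{\omega_n}{\omega_{n-j}}\,g_j+\sum_{k=0}^{\kappa-1}C_{n,k}\,c_k=0\qquad\text{in }(\mZ/p^\nu)[[Y]]/\omega_n.
\end{equation}

We claim that all the $g_j$ and $c_k$ are zero. If not, let $p^i$, with $i<\nu$, be the largest power of $p$ dividing all of them. The ring in \eqref{relation} is free over $\mZ/p^\nu$. We can therefore divide by $p^i$ and reduce modulo $p$, which gives a relation in $\mF_p[[Y]]/Y^{p^n}$. The resulting series $\bar g_j,\bar c_k$ are not all zero, and the non-zero ones have orders bounded independently of $n$. Arrange them as
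$$\bar g_0,\quad\bar c_{\kappa-1},\ \dots,\ \bar c_0,\quad\bar g_1,\ \bar g_2,\ \dots.$$
For large $n$, their multipliers in the relation have the respective orders
$$0<\delta(n-\kappa+1)<\dots<\delta(n)<p^n-p^{n-1}<p^n-p^{n-2}<\cdots<p^n.$$
The first non-zero series in the list has a position independent of $n$. By \eqref{gaps}, the gap between the order of its multiplier and the next order tends to infinity with $n$. So for large $n$, this term has order less than $p^n$, and strictly smaller order than every other term. This contradicts the relation and proves the claim.

Finally, since $m\equiv n\bmod2$, the same two lemmas give
$$\lambda(V^{n-m}\Theta_m)\equiv\sum_{j=0}^{m-1}\frac{\omega_m}{\omega_{m-j}}\,g_j+\sum_{k=0}^{m-1}C_{m,k}\,c_k=0\pmod{\omega_m}.$$
This contradicts the second condition of \eqref{hyp}.
\end{proof}

\section{Comparison of the lattices $\Lambda_n$}

\noindent We now put the two cases together.

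\begin{cor}\label{mono}
For every $d\ge1$ there is an integer $e\geq1$, depending only on $N,p,d$, with the following property. For every $\alpha$ and every $m\ge1$, we have $\Lambda_m\subset\Lambda_n+dH^r$ for all sufficiently large $n\equiv m\bmod e$.
\end{cor}

\begin{proof}
By the Chinese remainder theorem, we may treat the prime-to-$p$ part of $d$ and its $p$-part $p^\nu$ separately. The first is Proposition \ref{away}(2). For the second, apply Proposition \ref{atp} and take $e$ to be an even multiple of the order of $V$ on $M/p^\nu M$. This order does not depend on $r$ or $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The statement after inverting $p$ is Proposition \ref{away}(1). Let $p^a$ be the exact power of $p$ dividing $D$. Both $\Lambda_{m,p}$ and $\Lambda_{m+1,p}$ contain $p^aM$, and $p^aM$ is preserved by $V$. Apply Proposition \ref{atp} to $m$ and to $m+1$, with $\nu=a+1$. For all large $n$, of either parity, we obtain
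$$p^aM\subset\Lambda_{n,p}+p^{a+1}M.$$
Nakayama's lemma gives $p^aM\subset\Lambda_{n,p}$. Thus the inclusion $DH^r\subset\Lambda_n$ holds at every prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rank}, there are $m$ and $D\ge1$ with $DH^r\subset\Delta_m\cap\Delta_{m+1}$. By Theorem \ref{crit}, there is $n_0$ such that $DH^r\subset\Lambda_n$ for all $n\ge n_0$. In particular, joint generation holds at every $\ell\nmid D$.

Let $e$ be given by Corollary \ref{mono} for $d=D$. For a class $c$ modulo $e$, let $\Lambda^{(c)}$ be the sum of all $\Lambda_k$ with $k\ge n_0$ and $k\equiv c\bmod e$. It is already the sum of finitely many of them. Corollary \ref{mono} therefore gives
$$\Lambda^{(c)}\subset\Lambda_n+DH^r=\Lambda_n\subset\Lambda^{(c)}$$
for all large $n\equiv c\bmod e$. So the sequence is eventually periodic.
\end{proof}

\section{The exceptional tuples at a fixed prime}

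\noindent In this section, we fix a prime $\ell\nmid\varphi(N)$. We use the following special case of \cite[Theorem 1.4]{HY}. It is obtained by applying that theorem to the kernel of $\Gamma_0(N)\to H/\ell H$, whose congruence closure is $\Gamma_0(N)$ by \cite[Remark 1.21]{HY}.

\begin{theorem}[He--Yan]\label{hy}
Let $s\ge1$. For all sufficiently large $m$, the symbols $\{0,u/p^m\}$ with $u\equiv1\bmod p^s$ take every value in $H/\ell H$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $e$ be given by Corollary \ref{mono} for $d=\ell$. Take a non-zero $\lambda=(\lambda_1,\dots,\lambda_r)\in\Hom(H,\mF_\ell)^r$ and a class $c$ modulo $e$. Let $E(\lambda,c)$ be the set of $\alpha$ for which $\lambda(\Lambda_m)=0$ for all $m\geq1$ in the class $c$. This set is closed, because $\Lambda_m$ depends only on $\alpha$ modulo $p^m$.

Clearly $E(\lambda,c)\subset E_\ell$. Conversely, let $\alpha\in E_\ell$. Then some non-zero $\lambda$ kills $\Lambda_n$ for infinitely many $n$ in a single class $c$, and Corollary \ref{mono} shows that $\alpha\in E(\lambda,c)$. So $E_\ell$ is the union of the finitely many sets $E(\lambda,c)$, and it is closed.

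Fix $\lambda$ and $c$, choose $j$ with $\lambda_j\ne0$, and put $f_m(u)=\lambda_j(\{0,u/p^m\})$. Let $\Sigma$ be the set of $a\in\mZ_p^\times$ such that $f_m(au)-f_m(u)$ is independent of $u$ for every $m$ in the class $c$. This is a closed subgroup of $\mZ_p^\times$. If two elements of $E(\lambda,c)$ differ only in their $j$th coordinates, then the ratio of these coordinates lies in $\Sigma$.

We claim that $\Sigma$ is finite. Otherwise it contains $1+p^s\mZ_p$ for some $s\ge2$. For each $m$ in the class $c$, the map $a\mapsto f_m(au)-f_m(u)$ is a homomorphism $\Sigma\to\mF_\ell$. It kills all $\ell$th powers, and hence kills $1+p^{s+1}\mZ_p$. So $f_m$ is constant on $1+p^{s+1}\mZ_p$, which contradicts Theorem \ref{hy} for large $m$.

Thus $E(\lambda,c)$ meets every line in the $j$th coordinate direction in a finite set. By Fubini's theorem it has measure zero. It is also stable under multiplying all coordinates by a common unit. When $r=2$, it therefore gives only finitely many ratios $\alpha_2/\alpha_1$.

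For the last assertion, note that almost every $\alpha$ is irrational and lies in none of the sets $E_\ell$ with $\ell\nmid\varphi(N)$. For such $\alpha$ and large $n$, Theorem \ref{main} confines the prime factors of $[H^r:\Lambda_n]$ to a fixed finite set. Each prime in that set which does not divide $\varphi(N)$ is excluded once $n$ is large enough.
\end{proof}

\section{The curve $X_0(11)$ at $p=5$}

\noindent Let $N=11$ and $p=5$. We take the Teichm\"uller tuple $\alpha=(1,\eta)$, where $\eta^2=-1$ and $\eta\equiv57\bmod125$.

We identify $H$ with $\mZ^2$ using the basis $\{0,1/2\},\{0,1/3\}$. Manin's two-term and three-term relations \cite[Chapter 2]{Cr} give the following values of the Manin symbols $(t:1)$, for $t\in\mF_{11}^\times$:
$$\begin{array}{c|ccccccc}
t&1,10&2,9&3&4&5,6&7&8\\\hline
(t:1)&(0,0)&(1,0)&(0,1)&(-1,1)&(-1,0)&(0,-1)&(1,-1)
\end{array}$$
We also have $(0:1)+(1:0)=0$. Suppose that $0<z<1$ is rational, and that its convergents have denominators $q_0=1,q_1,\dots,q_k$. Then
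$$\{0,z\}=\sum_{j=1}^k\big(q_j:(-1)^{j-1}q_{j-1}\big).$$
This yields the following values in $H^2=\mZ^4$:
$$\begin{array}{cc|c}
u&\eta u\bmod25&x_2(u)\\\hline
1&7&(0,1;\,0,1)\\
16&12&(1,-1;\,0,1)\\
21&22&(-2,0;\,0,1)\\
7&24&(0,1;\,1,-1)\\
12&9&(0,1;\,0,1)\\
22&4&(0,1;\,-2,0)
\end{array}
\qquad\quad
\begin{array}{cc|c}
u&\eta u\bmod125&x_3(u)\\\hline
1&57&(-1,1;\,2,0)\\
26&107&(0,-1;\,-1,1)\\
51&32&(2,0;\,0,-1)\\
76&82&(2,0;\,-1,1)\\
101&7&(-1,1;\,0,-1)
\end{array}$$

\begin{theorem}
For $N=11$, $p=5$ and $\alpha=(1,\eta)$, we have $\Lambda_n\otimes\mZ_\ell=H^2\otimes\mZ_\ell$ for every prime $\ell\ne5$ and every $n\ge3$. Moreover, $5H^2\subset\Lambda_n$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The pairs $(u,u')=(16,1),(21,1),(7,12),(22,12)$ show that $\Delta_2$ contains
$$(1,-2;0,0),\quad(-2,-1;0,0),\quad(0,0;1,-2),\quad(0,0;-2,-1).$$
The pairs $(u,u')=(51,101),(76,26),(76,51),(101,1)$ show that $\Delta_3$ contains
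$$(3,-1;0,0),\quad(2,1;0,0),\quad(0,0;-1,2),\quad(0,0;-2,-1).$$
In each list, the first two vectors span a subgroup of index $5$ in $H\oplus0$, and the last two span a subgroup of index $5$ in $0\oplus H$. Hence $5H^2\subset\Delta_2\cap\Delta_3$, and Theorem \ref{crit} applies with $m=2$ and $D=5$.
\end{proof}

\end{document}
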